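# Strong δ-interactions supported on hypersurfaces with edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma\subset\mathbb R^n$, $n\ge3$, be a compact hypersurface whose smooth faces meet along a smooth edge, in any number and at arbitrary, variable angles. We determine the limit of $-\Delta-\alpha\delta_\Sigma+\alpha^2/4$ as $\alpha\to\infty$, without any non-resonance assumption. Along a set of couplings of density one, it is a Schrödinger operator on the faces, with edge conditions given by the threshold resonances of the cross-sections and an explicit curvature term. For $n=3$ the convergence holds in norm and yields the asymptotics of individual eigenvalues, and here the exceptional set cannot be removed. For non-resonant curvilinear convex polytopes we prove that the facets decouple, in every dimension and with no exceptional set.

## 1. Introduction

### 1.1. Motivation

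Let $\Sigma\subset\mathbb R^n$ be a finite union of compact Lipschitz hypersurfaces, and let $H^\Sigma_\alpha=-\Delta-\alpha\delta_\Sigma$ be the self-adjoint operator with the form
$$
\int_{\mathbb R^n}|\nabla u|^2dx-\alpha\int_\Sigma|u|^2d\sigma,\qquad u\in H^1(\mathbb R^n).
$$
For large $\alpha$ the particle stays close to $\Sigma$, and one looks for an operator on $\Sigma$ that governs
$$
A_\alpha:=H_\alpha^\Sigma+\frac{\alpha^2}4 .
$$
For smooth closed curves and surfaces this operator is $-\Delta_\Sigma+W$ [EY, EK], where
$$
W=\frac14\Big(\sum\kappa_i\Big)^2-\frac12\sum\kappa_i^2
$$
and the $\kappa_i$ are the principal curvatures. A free boundary produces a Dirichlet condition [EP, DEKP]. Non-smooth and branched supports appear among the open problems of the surveys [E08, E18].

Benhellal, Körner and Pankrashkin [BKP] treated planar curves with corners. Finitely many eigenvalues are attached to the corners. If all corners are *non-resonant*, the subsequent ones are described by Dirichlet operators on the sides. The Robin counterpart is studied in [KOBP, P26]. For thin Dirichlet networks, threshold resonances are known to determine the vertex conditions [Gr, MV]. For branched surfaces the Neumann problem was solved in [CK], where the Dirichlet problem is expected to be much harder; see also the questions in [CN, Sec. 9].

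Two obstacles appear when $n\ge3$. First, an edge carries a whole band of bound states. As $\alpha$ grows, unboundedly many eigenvalues pass through the energies of interest, and the min-max principle loses track of those belonging to the faces. Second, the angles vary along the edge, so the cross-section can be resonant on an arbitrary closed subset of it. The purpose of this paper is to overcome both.

### 1.2. Main results

Throughout, $n\ge3$ and smooth means $C^\infty$.

**Definition 1.1.** A *hypersurface with edges* is the image $\Sigma=\iota(F)$ of a compact smooth $(n-1)$-manifold $F$ with boundary under a smooth immersion $\iota$ such that:

1. The *edge* $S=\iota(\partial F)$ is a smooth closed submanifold of dimension $n-2$. Moreover, $\iota^{-1}(S)=\partial F$, and $\iota$ is injective on the interior of $F$.
2. For each $s\in S$, the inward unit conormals $e_1(s),\dots,e_N(s)$ at the preimages of $s$ are pairwise distinct.

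Examples are lenses, double bubbles, pairs of transversal closed hypersurfaces, and surfaces with a crease that flattens out in places. The number $N$ may depend on the component of $S$.

The *cross-section* at $s$ is the star $\Gamma_s=\bigcup_j\mathbb R_+e_j(s)$ in the normal plane $N_sS$. We use Cartesian coordinates $(r,t)$ along and across each ray, and put
$$
L_s=H^{\Gamma_s}_1+\tfrac14,\qquad \psi(t)=2^{-1/2}e^{-|t|/2}.
$$
A *threshold resonance* is a non-zero bounded weak solution of $L_sw=0$. We show in Section 3 that it behaves like $\xi_j\psi(t)$ along the $j$-th ray and is determined by $\xi\in\mathbb C^N$. Write $w=w_\xi$, and let $\mathcal R_s\subset\mathbb C^N$ be the space of these vectors $\xi$, including $0$.

Let $k_j$ be the normal curvature of the $j$-th face in the direction $e_j$, with respect to the normal $\partial_t$. Let $h_j=\mathbf H\cdot e_j$, where $\mathbf H$ is the trace of the second fundamental form of $S$. For $\xi\in\mathcal R_s$ set
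$$
\beta_s(\xi)=\frac12\sum_{j=1}^N\Big(h_j|\xi_j|^2-k_j\operatorname{Re}\int_0^\infty r^2\,\overline{w_\xi}\,\big(\partial_tw_\xi|_{t=0+}+\partial_tw_\xi|_{t=0-}\big)\,dr\Big),\tag{1.1}
$$
where the $j$-th integral is taken along the $j$-th ray.

For $f\in H^1(F)$ let $f(s)\in\mathbb C^N$ be the vector of its traces over $s$. The effective operator $T$ in $L^2(F)$ is generated by
$$
\mathfrak t(f)=\int_F\big(|\nabla f|^2+W|f|^2\big)+\int_S\beta_s\big(f(s)\big)\,ds,
$$
$$
D(\mathfrak t)=\{f\in H^1(F):\ f(s)\in\mathcal R_s\text{ for a.e. }s\}.
$$
The forms $\beta_s$ are uniformly bounded and $D(\mathfrak t)$ is closed in $H^1(F)$. Hence $T$ is semibounded and has compact resolvent. We denote its eigenvalues by $E_1(T)\le E_2(T)\le\cdots$.

Let $r$ be a smooth function on $F$, positive in the interior and equal to the distance to $\partial F$ near $\partial F$. For a fixed small $\theta>0$ define $J_\alpha:L^2(F)\to L^2(\mathbb R^n)$ by
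$$
(J_\alpha f)\big(\iota(x)+t\nu(x)\big)=\psi_\alpha(t)f(x)\quad\text{for }|t|<\theta r(x),\qquad\psi_\alpha(t)=\alpha^{1/2}\psi(\alpha t),
$$
and by zero elsewhere. Here $\nu$ is a local unit normal. A set $\mathcal A\subset(0,\infty)$ has *density one* if $|\mathcal A\cap(0,\Lambda)|/\Lambda\to1$ as $\Lambda\to\infty$.

**Theorem 1.2.** *For every hypersurface with edges there is a set $\mathcal A$ of density one such that, for all $f\in L^2(F)$,*
$$
\big\|(A_\alpha-i)^{-1}J_\alpha f-J_\alpha(T-i)^{-1}f\big\|\to0\qquad\text{as }\mathcal A\ni\alpha\to\infty.\tag{1.2}
$$
*Consequently $\|e^{-i\tau A_\alpha}J_\alpha f-J_\alpha e^{-i\tau T}f\|\to0$ along $\mathcal A$, for each $\tau\in\mathbb R$.*

For surfaces we obtain the full spectral picture near $-\alpha^2/4$. Let $\mathcal K(\alpha)$ be the number of eigenvalues of $A_\alpha$ below $E_1(T)-1$.

**Theorem 1.3.** *Let $n=3$. There is a set $\mathcal A$ of density one along which*
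$$
\big\|(A_\alpha-i)^{-1}-J_\alpha(T-i)^{-1}J_\alpha^*\big\|\to0 .
$$
*In particular, for each $j\in\mathbb N$,*
$$
E_{\mathcal K(\alpha)+j}(H^\Sigma_\alpha)=-\frac{\alpha^2}4+E_j(T)+o(1)\qquad\text{as }\mathcal A\ni\alpha\to\infty.\tag{1.3}
$$
*If some cross-section is neither a ray nor a straight line, then $\mathcal K(\alpha)\to\infty$, and every real number is an eigenvalue of $A_\alpha$ for some sequence $\alpha\to\infty$. In that case $\mathcal A$ cannot contain a half-line.*

When two faces meet at each edge point, the operator $T$ is usually simple. Let $\vartheta(s)\in(0,\pi]$ be the angle between $e_1(s)$ and $e_2(s)$.

**Corollary 1.4.** *There is a universal set $\mathcal Z\subset(0,\frac\pi2)$, with no accumulation point other than $0$, with the following property. If $N=2$ and $\vartheta(s)\notin\mathcal Z$ for almost every $s$, then $T$ is the operator $-\Delta_F+W$ with form domain given by $f_1=f_2$ on $\{\vartheta=\pi\}$ and $f_1=f_2=0$ on the rest of $S$.*

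Transmission also occurs through genuine edges. Take six rays at mutual angles $\pi/3$, and let $d_1,d_2$ be the distances to the two lines bounding a given sector. Then $e^{-d_1/2}+e^{-d_2/2}-3e^{-(d_1+d_2)/2}$ is a threshold resonance (one of Ursell's solutions, see [P26]).

Our last result allows vertices. Here $F$ is the disjoint union of the facets and $r$ is the distance to $\partial F$.

**Theorem 1.5.** *Let $\Sigma$ be the image of the boundary of a convex polytope under a smooth diffeomorphism of $\mathbb R^n$. Assume that $\vartheta(s)\notin\mathcal Z$ at all interior points of the $(n-2)$-dimensional faces. Then (1.2) holds as $\alpha\to\infty$ with no exceptional set, and $T$ is the direct sum of the Dirichlet operators $-\Delta+W$ on the facets.*

**Remark 1.6.** We obtain no rate of convergence, and we do not treat vertices in the presence of resonances. We also leave open whether an exceptional set is ever needed in Theorem 1.2.

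### 1.3. Structure of the paper

Section 2 collects notation and tools. Section 3 deals with stars. Its main point is that the threshold is never an eigenvalue. In Section 4 we prove an estimate near the edge that replaces the non-resonance condition: everything there is controlled by the derivative along the edge.

Section 5 proves the theorems. After a dilation transverse to $\Sigma$, the derivative of $A_\alpha$ in $\log\alpha$ is essentially minus twice the kinetic energy along the edge. Adding an imaginary multiple of this derivative damps the edge states, and it changes averages over $\alpha$ only slightly. This step adapts the differential inequality of Mourre [Mo], in the form used for spectral averaging by Combes, Hislop and Mourre [CHM].

## 2. Preliminaries

### 2.1. Notation

Forms are denoted by lowercase letters and are *bilinear*. So is the pairing $\langle u,v\rangle=\int uv$. The constants $C,c>0$ do not depend on $\alpha$, which is always large.

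Fix a probability density $\mathfrak w\in C_c^\infty(-1,1)$, positive on $[0,\log2]$, and put
$$
\mathbb E_\Lambda\varphi=\int\varphi(\Lambda e^\tau)\,\mathfrak w(\tau)\,d\tau .
$$
If $\varphi\ge0$ and $\mathbb E_\Lambda\varphi\to0$, then $\varphi\to0$ along a set of density one. Indeed, remove from $[2^k,2^{k+1}]$ the set where $\varphi>(\mathbb E_{2^k}\varphi)^{1/2}$ and use Chebyshev's inequality.

### 2.2. Two tools

Nečas' inequality [Ne] states that on a bounded Lipschitz domain, and hence on a compact manifold with boundary,
$$
\|h\|_{L^2}\le C\big(\|h\|_{H^{-1}}+\|\nabla h\|_{H^{-1}}\big).\tag{2.1}
$$

Let $M_\epsilon$ be a mollifier on $S$ at scale $\epsilon$, built from a partition of unity and convolutions with an even kernel in charts. For functions with values in a Hilbert space,
$$
\|w-M_\epsilon w\|_{L^2}\le C\epsilon\|w\|_{H^1},\qquad\|M_\epsilon w\|_{H^1}\le C\epsilon^{-k}\|w\|_{H^{1-k}}\quad(k=\tfrac12,1).
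$$
The same holds for the transpose of $M_\epsilon$. By density, $\epsilon^{1/2}\|M_\epsilon w\|_{H^1}\to0$ for $w\in H^{1/2}$.

If $L$ is multiplication by a smooth operator-valued function, then
$$
\|[L,M_\epsilon]w\|_{L^2}\le C\epsilon^{1+k}\|w\|_{H^k}\qquad(k=0,\tfrac12).\tag{2.2}
$$
For $k=\frac12$, expand $L_s-L_{s-h}$ to first order in $h$. Since the kernel is even, $w(s-h)$ may be replaced by $w(s-h)-w(s)$ in the linear term.

## 3. Schrödinger operator with a δ-interaction supported on a star

Let $\Gamma=\bigcup_{j=1}^N\mathbb R_+e_j\subset\mathbb R^2$ and $L=H_1^\Gamma+\frac14$. The reduction in the next proof belongs to the Kontorovich–Lebedev method, which Lyalinov [Ly] applied to δ-potentials on rays.

**Lemma 3.1.** *Zero is not an eigenvalue of $L$.*

*Proof.* After scaling, an eigenfunction solves $(-\Delta+1)w=2w\delta_\Gamma$. Its traces $\phi_j\in L^2(\mathbb R_+)$ satisfy
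$$
\phi_j(r)=\frac1\pi\sum_k\int_0^\infty K_0(|re_j-r'e_k|)\,\phi_k(r')\,dr'.\tag{3.1}
$$
Let $\vartheta_{jk}\in[0,\pi]$ be the angle between $e_j$ and $e_k$. We use the classical formulas [GR]
$$
K_0(|re_j-r'e_k|)=\frac2\pi\int_0^\infty K_{i\nu}(r)K_{i\nu}(r')\cosh\big(\nu(\pi-\vartheta_{jk})\big)\,d\nu,
$$
$$
K_{i\nu}(r)\cosh\frac{\pi\nu}2=\int_0^\infty\cos(r\sinh x)\cos(\nu x)\,dx .
$$
Put $f_j(x)=\int_0^\infty\phi_j(r)\cos(r\sinh x)\,dr$. By Plancherel's theorem, $\int_0^\infty|\phi|^2dr=\frac2\pi\int_0^\infty|f|^2\cosh x\,dx$.

The two formulas show that the operator in (3.1) has the bilinear form $\frac2\pi\int_0^\infty(\mathsf M(D)f)\cdot\tilde f\,dx$. Here $\mathsf M(D)$ is the Fourier multiplier on $\mathbb R$ with the symbol
$$
\mathsf M_{jk}(\nu)=\frac{\cosh(\nu(\pi-\vartheta_{jk}))}{1+\cosh\pi\nu}.
$$
This holds for test functions $\phi$, and it extends to $L^2$ by continuity. Thus (3.1) becomes
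$$
\cosh x\,f=\mathsf M(D)f,\qquad f\in L^2(\mathbb R;\mathbb C^N).\tag{3.2}
$$
We have $\mathsf M(\nu)\ge0$, because $\mathsf M(\nu)$ is a positive multiple of a Green matrix of $-\partial^2+\nu^2$ on the circle. Also $\mathsf M(\nu)-1=O(e^{-\sigma|\nu|})$ for some $\sigma>0$.

Let $\mathcal H_a$ be the space of functions holomorphic in $|\operatorname{Im}x|<a$ whose $L^2$ norms on horizontal lines are locally bounded. Put $\mathcal H_0=L^2$. If $f\in\mathcal H_a$, the Paley–Wiener theorem gives
$$
(\cosh x-1)f=(\mathsf M(D)-1)f\in\mathcal H_{a+\sigma}.
$$
The only zero of $\cosh x-1$ in $|\operatorname{Im}x|<2\pi$ is $x=0$. It produces no pole of $f$, since $f\in L^2(\mathbb R)$. So $f\in\mathcal H_{\min(a+\sigma,2\pi)}$, and after finitely many steps $f\in\mathcal H_{2\pi}$.

By (3.2), the function $g=f(\cdot+i\pi)$ solves $-\cosh x\,g=\mathsf M(D)g$. Pairing with $\bar g$ gives $g=0$. Hence $f=0$ and $w=0$. ∎

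Take $\theta$ so small that the sectors $\{|t|<4\theta r\}$ about the rays are disjoint. We fix the following objects.

- A smooth cutoff $\chi\in[0,1]$, an even function of $t/r$, equal to $1$ for $|t|\le2\theta r$ and to $0$ outside $\{|t|<3\theta r\}$.
- The complement $O$ of the sectors $\{|t|<\theta r\}$.
- A function $\varrho$, homogeneous of degree one, smooth and positive off the origin, and equal to $r$ for $|t|\le3\theta r$.
- The functions $\psi_j=\chi_1(r)\chi\,\psi(t)$ on the $j$-th sector, where $\chi_1$ is smooth, vanishes near $0$ and equals $1$ for $r\ge1$.

Put $H^1_\gamma=e^{-\gamma\varrho}H^1(\mathbb R^2)$ and $L^2_\gamma=e^{-\gamma\varrho}L^2(\mathbb R^2)$, and let $H^{-1}_\gamma$ be the dual of $H^1_{-\gamma}$.

**Lemma 3.2.** *There is $\gamma_0>0$ such that the following holds for $0<\gamma\le\gamma_0$, with constants locally uniform in the angles of $\Gamma$.*

(i) *One has $\|w\|_{H^1_\gamma}\le C_\gamma\|Lw\|_{H^{-1}_\gamma}$ for $w\in H^1_\gamma$. By duality, $L:H^1_{-\gamma}\to H^{-1}_{-\gamma}$ has a bounded right inverse.*

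(ii) *Every solution $w\in H^1_{-\gamma}$ of $Lw=0$ has the form*
$$
w=\sum_j(\xi_j+\xi_j'r)\psi_j+w^\flat,\qquad\|w^\flat\|_{H^1_{\gamma_0}}\le C(|\xi|+|\xi'|).\tag{3.3}
$$

*Proof.* (i) The operator for a full line is $L_0=-\partial_r^2+(-\partial_t^2-\delta_0+\frac14)$. Its transverse part has the spectrum $\{0\}\cup[\frac14,\infty)$. By Fourier transform in $r$, the operator $L_0:H^1\to H^{-1}$ is invertible with the weight $e^{\gamma r}$ for $0<\gamma<\frac12$. On functions supported off $\Gamma$ we have $L=-\Delta+\frac14$, which is coercive with the weight $e^{\gamma\varrho}$ for small $\gamma$.

Patch these estimates with a partition of unity that is homogeneous at infinity. The commutators have coefficients $O(1/\varrho)$, so they are compact. This gives (i) up to a compact term, which Lemma 3.1 removes. The estimate is stable under small changes of the angles, by pull-back.

(ii) Away from $\Gamma$, the average of $w$ over a circle of radius $d$ is $I_0(d/2)$ times its value at the center. For small $\gamma_0$ it follows that $|w|+|\nabla w|\le Ce^{-2\gamma_0\varrho}$ on $O\cap\{\varrho\ge1\}$.

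On the $j$-th sector, $L_0(\chi_1\chi w)$ therefore belongs to $e^{-\gamma_0r}H^{-1}$. Subtract from $\chi_1\chi w$ the corresponding solution in $e^{-\gamma_0r}H^1$. The difference is a null solution of $L_0$ that grows at most like $e^{\gamma_0|r|}$, so it equals $(\xi_j+\xi'_jr)\psi(t)$. This gives (3.3), and the bound follows by applying (i) to $w^\flat$. ∎

By elliptic regularity, $w^\flat$ and its one-sided gradients decay exponentially. The bounded solutions are thus those with $\xi'=0$, and they are determined by $\xi$. In particular, $\Gamma$ has no threshold resonance exactly when the operator
$$
\mathcal L:\mathbb C^N\oplus H^1_{\gamma_0}\to H^{-1}_{\gamma_0},\qquad(\xi,w^\flat)\mapsto L\Big(\sum\xi_j\psi_j+w^\flat\Big)\tag{3.4}
$$
is injective.

In that case $\mathcal L$ is invertible. Its range is closed. An element of the annihilator of the range is a solution (3.3) with $\langle L\psi_j,w\rangle=0$ for all $j$, and by Green's formula this means $\xi'=0$.

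**Lemma 3.3.** *Let $\mathcal Z$ be the set of $\vartheta\in(0,\pi)$ for which two rays at the angle $\vartheta$ have a threshold resonance. Then $\mathcal Z\subset(0,\frac\pi2)$, and $\mathcal Z$ has no accumulation point in $(0,\pi)$.*

*Proof.* Let $\vartheta\in[\frac\pi2,\pi)$. By [BKP, Lemma 4.7], $L$ has exactly one negative eigenvalue, and the second eigenvalue of its Neumann restriction to a kite of size $R$ is at least $c/R^2$. The boundary of this kite meets the rays at right angles.

The ground state and a threshold resonance would have normal derivatives $O(e^{-cR})$ on that boundary. By Green's formula, the Rayleigh quotient on their span would be at most $Ce^{-cR}$, a contradiction.

After a pull-back in the polar angle that is rigid on the sectors, (3.4) is a semi-Fredholm family depending analytically on $\vartheta$. The dimension of its kernel is therefore constant off a discrete subset of $(0,\pi)$, and this constant is zero. ∎

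*Proof of Corollary 1.4.* By Lemma 3.3, $\mathcal R_s=\{0\}$ if $\vartheta(s)\notin\mathcal Z\cup\{\pi\}$. If $\vartheta(s)=\pi$, the only resonance is $\psi(t)$, up to a factor. It is even in $t$, and $h_1+h_2=0$, so $\beta_s=0$. ∎

## 4. Neighborhoods of curved edges

### 4.1. Geometric setting and change of variables

For small $\theta$, the map $(x,t)\mapsto\iota(x)+t\nu(x)$ gives coordinates on $\{|t|<4\theta r(x)\}$, and this set meets $\Sigma$ only at $t=0$. Define $\chi$ and $O$ in $\mathbb R^n$ as in Section 3. Call a function *conic-smooth* if it is smooth in polar coordinates about $S$, up to and including radius zero.

Fix a regular star with $N$ rays in a plane with coordinate $y$, and its function $\varrho$. For small $r_0$ there is a conic-smooth chart $\Xi(s,y)$, $\varrho(y)<r_0$, of a neighborhood of $S$ with two properties.

- One has $\Xi(s,y)=s+\Xi_1(s,y)+O(\varrho^2)$, where $\Xi_1(s,\cdot)$ is a homogeneous bi-Lipschitz map onto $N_sS$.
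- On each sector $|t|\le3\theta r$ one has $\Xi=\iota(x)+t\nu(x)$, where $x$ has the boundary normal coordinates $(s,r)$ on the corresponding face.

To construct it, note that the sectors are disjoint smooth collars in polar coordinates about $S$. Extend the field $\partial_r$, taken at fixed $s$ and $t/r$, by a partition of unity. The extension can be chosen so that, at radius zero, it points inward and has no component along $S$. Its flow defines $\varrho$. The angular coordinate is obtained by interpolating between the sectors at radius zero.

If the faces are permuted along loops in $S$, then $y$ is defined up to locally constant symmetries of the regular star, which affects nothing below. We write $D_s$ for the gradient along $S$ at fixed $y$.

Extend $\varrho$ to $\mathbb R^n$ so that it is smooth and positive off $S$, constant near infinity, at least $r_0$ outside the chart, and equal to $r(x)$ for $|t|\le3\theta r$. Put $\rho=\varrho+1/\alpha$.

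Choose $\mathfrak j>0$, smooth off $S$ and conic-smooth, equal to $1$ on $S$ and near infinity, such that $\mathfrak j^2$ is the Jacobian of the coordinates $(x,t)$ for $|t|\le3\theta r$. We represent a function $u_0\in L^2(dx)$ by $u=\mathfrak ju_0\in L^2(d\mu)$, where $d\mu=\mathfrak j^{-2}dx$. On the support of $\chi$ we have $d\mu=d\sigma\,dt$.

Put
$$
\mathcal Du=\nabla u+\frac\alpha2\chi u\nabla|t|,\qquad b=\frac\alpha2\chi\nabla|t|+\nabla\log\mathfrak j .
$$
On the support of $\chi$ one has $\Delta t=2\partial_t\log\mathfrak j$. Expanding $|\nabla u_0+bu_0|^2$ for real $u_0$ therefore gives
$$
(|\mathcal Du|^2+qu^2)\,d\mu=\Big(|\nabla u_0|^2+\frac{\alpha^2}4u_0^2+\operatorname{div}(bu_0^2)\Big)dx-\alpha u_0^2\,d\sigma,\tag{4.1}
$$
where
$$
q=\frac{\alpha^2}4(1-\chi^2)+\frac\alpha2\nabla\chi\cdot\nabla|t|+V,\qquad V=-\mathfrak j\Delta\mathfrak j^{-1}.
$$
Here $V=W+O(t)$ on the support of $\chi$, and $V=O(1/\varrho)$ elsewhere. Hence the form of $A_\alpha$ is
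$$
a(u,v)=\int(\mathcal Du\cdot\mathcal Dv+quv)\,d\mu .
$$
From now on norms and pairings refer to $\mu$, and we redefine $J=J_\alpha$ by $Jf=\chi\psi_\alpha f$. The old and the new operators are uniformly bounded, and their difference tends to zero strongly. As $(T-i)^{-1}$ is compact, this does not affect the theorems.

In the chart, the integrand of $a$ with respect to $ds\,dy$ is
$$
\begin{aligned}
&\mathsf G_{ss}(D_su,D_sv)+\mathsf G_{sy}(D_su,\mathcal D_yv)+\mathsf G_{sy}(D_sv,\mathcal D_yu)\\
&\qquad+\mathsf G_{yy}(\mathcal D_yu,\mathcal D_yv)+\Big(\alpha^2Q_2+\frac{\alpha Q_1+Q_0}\varrho+Q\Big)uv .
\end{aligned}\tag{4.2}
$$
The coefficients are conic-smooth and independent of $\alpha$. The blocks $\mathsf G_{ss}$ and $\mathsf G_{yy}$ are positive definite, $\mathsf G_{sy}=O(\varrho)$, and $Q_0,Q_1,Q_2$ vanish outside $O$.

Superscripts $0$ and $1$ will denote the value and the $\varrho$-derivative of a coefficient at $\varrho=0$. Put $\hat u(s,y)=\alpha^{-1/2}u(s,y/\alpha)$. On such scaled functions $\mathcal D$ means $\mathcal D_y$ with $\alpha=1$. Define
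$$
l_s(w,\omega)=\int\Big(\mathsf G^0_{yy}(\mathcal Dw,\mathcal D\omega)+\Big(Q_2^0+\frac{Q_1^0}\varrho\Big)w\omega\Big)dy,
$$
$$
l^1_s(w,\omega)=\int\Big(\varrho\,\mathsf G^1_{yy}(\mathcal Dw,\mathcal D\omega)+\Big(\varrho Q_2^1+Q_1^1+\frac{Q_0^0}\varrho\Big)w\omega\Big)dy .
$$
By the planar case of (4.1), $l_s$ is the form of $L_s$ pulled back by $\Xi_1(s,\cdot)$. We keep the name $L_s$ for this operator. It depends smoothly on $s$, Lemma 3.2 applies to it uniformly, and $L_s\psi_j$ does not depend on $s$.

### 4.2. Estimates

We use the energy density and the norm
$$
e(u)=|\mathcal Du|^2+\alpha^21_O|u|^2,\qquad\|u\|_{\mathcal V}^2=\int\rho\,e(u)+\int_{\varrho<r_0}|D_su|^2+\|u\|^2 .
$$
For fixed $\alpha$ this is an equivalent norm on $H^1(\mathbb R^n)$. Let $\|\cdot\|_*$ be the dual norm, and put
$$
\mathcal N(u)=\|u\|_{\mathcal V}+\|A_\alpha u\|_* .
$$

**Lemma 4.1.** *For $u\in H^1(\mathbb R^n)$, $k\in\{1,2\}$ and $R_0\ge1$,*
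$$
\int_O(\alpha+\varrho^{-1})|u|^2\le C\int\rho\,e(u),\qquad\int\rho^{-1/2}|u|^2\le C\|u\|^2_{\mathcal V},\tag{4.3}
$$
$$
\int\rho^ke(u)\le C\Big(|a(u,\rho^k\bar u)|+\|u\|^2+\alpha^{2-k}\int e^{-c\alpha\varrho}|u|^2\Big),\tag{4.4}
$$
$$
\int_{\varrho>R_0/\alpha}|u-JJ^*u|^2\le CR_0^{-2}\Big(\int\rho^2e(u)+\|u\|^2\Big).\tag{4.5}
$$

*Proof.* On a fixed planar disc,
$$
\int\frac{|w|^2}\varrho\le\varepsilon\|\nabla w\|^2+C_\varepsilon\|w\|^2,\qquad\|w\|^2_{H^1}\le C\int\big(|\mathcal Dw|^2+1_O|w|^2\big).\tag{4.6}
$$
The first inequality is Hardy's, and the second follows by compactness. After scaling, they give the first bound in (4.3) on $\{\varrho<1/\alpha\}$. Elsewhere that bound is obvious.

Next, $\chi\nabla|t|\cdot\nabla\varrho=0$, so $\nabla\varrho\cdot\mathcal Du=\nabla\varrho\cdot\nabla u$. The Laplacian of the measure $\mu$ satisfies $|\Delta_\mu\varrho|\le C(1+1_O/\varrho)$. Integrating $\rho^{1/2}\nabla\varrho\cdot\nabla|u|^2$ by parts gives the second bound in (4.3).

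In the same way,
$$
\operatorname{Re}a(u,\rho^k\bar u)=\int\rho^k(|\mathcal Du|^2+q|u|^2)-\frac12\int|u|^2\Delta_\mu\rho^k .
$$
Consequently,
$$
\int\rho^k\Big(|\mathcal Du|^2+\frac{\alpha^2}4(1-\chi^2)|u|^2\Big)\le|a(u,\rho^k\bar u)|+C\|u\|^2+C\alpha\int_O\frac{\rho^k}\varrho|u|^2 .\tag{4.7}
$$
On a normal line, for $0<t_0<t$,
$$
u(t)=e^{-\alpha(t-t_0)/2}u(t_0)+\int_{t_0}^te^{-\alpha(t-t')/2}\Big(\mathcal D_tu+\frac\alpha2(1-\chi)u\Big)dt' .
$$
Apply Young's inequality and average over $t_0\in(0,\theta r/2)$. This bounds $\alpha^2\int_{\theta r}^{3\theta r}|u|^2dt$ by a constant times
$$
\int_0^{3\theta r}\big(|\mathcal D_tu|^2+\alpha^2(1-\chi^2)|u|^2+\alpha^2e^{-c\alpha r}|u|^2\big)dt .
$$
So the left side of (4.7) controls $\int\rho^ke(u)$, up to the last term of (4.4).

It remains to absorb the last term of (4.7). Its part over $\{\varrho>R_1/\alpha\}$ is at most $CR_1^{-1}\int\rho^ke(u)$. Fix $R_1$ large, and treat the remaining part by (4.6) with small $\varepsilon$. This proves (4.4).

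Finally, the Poincaré inequality for the measure $\psi_\alpha^2dt$ on $(-\theta r,\theta r)$ bounds the left side of (4.5) by $C\alpha^{-2}\int_{\varrho>R_0/\alpha}e(u)+Ce^{-cR_0}\|u\|^2$. ∎

In particular, (4.4) with $k=2$ gives
$$
\int\rho^2e(u)\le C\big(\|A_\alpha u\|^2+\|u\|^2\big)\qquad\text{for }u\in D(A_\alpha).\tag{4.8}
$$
By (4.2) and (4.3), if $v$ is supported in the chart, then
$$
\Big|a(u,v)-\alpha\int_Sl_s(\hat u,\hat v)\,ds\Big|\le C\|u\|_{\mathcal V}\|v\|_{\mathcal V}.\tag{4.9}
$$

We now separate the edge from the faces at the distance
$$
\ell=R/\alpha,\qquad R=K\log\alpha .
$$
The constant $K$ is fixed so large that the finitely many errors of size $\alpha^Ce^{-cR}$ met below are $O(1/\alpha)$. We call them *negligible*. Let $F_\ell=\{x\in F:r(x)>\ell\}$. We write $a^{>}$ and $a^{<}$ for the parts of $a$ over $\{\varrho>\ell\}$ and $\{\varrho<\ell\}$.

**Lemma 4.2.** *Let $u\in H^1(\mathbb R^n)$, $f=J^*u$ and $g\in H^1(F_\ell)$. Then*
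$$
\Big|a^>(u,Jg)-\int_{F_\ell}(\nabla f\cdot\nabla g+Wfg)\Big|\le\frac C\alpha\Big(\int_{\varrho>\ell}\big(e(u)+|u|^2\big)\Big)^{1/2}\|g\|_{H^1(F_\ell)}.\tag{4.10}
$$
*Moreover,*
$$
\|f\|_{H^1(F_\ell)}\le C\mathcal N(u),\qquad\|f(\cdot,\ell)\|^2_{L^2(S)}\le C\|u\|\,\mathcal N(u).\tag{4.11}
$$

*Proof.* The terms supported in $O$ are negligible. Elsewhere $\mathcal D(Jg)=\psi_\alpha\nabla g$ has no normal component. The tangential metric and $V$ differ from their values at $t=0$ by $O(t)$, and $\|t\psi_\alpha\|_{L^2(\mathbb R)}\le C/\alpha$. This proves (4.10).

For $g\in H^1_0(F_\ell)$ we have $\|Jg\|_{\mathcal V}\le C\|g\|_{H^1}$. Also $\int e(u)\le\alpha\|u\|_{\mathcal V}^2$. Hence (4.10) gives $\|\Delta f\|_{H^{-1}(F_\ell)}\le C\mathcal N(u)$.

The norm $\|u\|_{\mathcal V}$ controls $\nabla f$ on $\{r>r_0/2\}$ and $D_sf$ on the collar $\{\ell<r<r_0\}$. On this collar, $\partial_rf$, $D_s\partial_rf=\partial_rD_sf$ and $\partial_r^2f$ are therefore bounded in $H^{-1}$ by $C\mathcal N(u)$. Now (2.1), which is uniform in $\ell$, gives the first bound in (4.11). The second follows from the multiplicative trace inequality. ∎

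Fix $\gamma\le\min(\gamma_0,c/2,1/(4K))$, with $c$ from (4.4). Let $\zeta$ be a smooth cutoff in $\varrho$, supported in the chart and equal to $1$ for $\varrho\le r_0/2$.

**Lemma 4.3.** *Let $u\in H^1(\mathbb R^n)$, $w=\widehat{\zeta u}$ and $f=J^*u$. There are solutions $w_0(s)$ of $L_sw_0=0$, with coefficients $\xi(s),\xi'(s)$ in (3.3), such that*
$$
\|w-w_0\|_{L^2(S;L^2_{-\gamma})}+\|\xi-f(\cdot,\ell)\|_{L^2(S)}+\|\xi'\|_{L^2(S)}\le C\alpha^{-1/5}\mathcal N(u).\tag{4.12}
$$

*Proof.* Normalize $\mathcal N(u)=1$. Then $w$ and its first derivatives in $s$ and $y$ have $L^2$ norms $O(\alpha^{1/2})$.

Apply (4.9) with $\hat v=\zeta(\cdot/\alpha)\,\omega$. Moving the cutoff from $\omega$ to $\hat u$ costs an exponentially small error, so
$$
\Big|\int_Sl_s(w,\omega)\,ds\Big|\le\frac C\alpha\Big(\|\omega\|_{L^2(S;H^1_\gamma)}+\alpha^{-1/2}\|D_s\omega\|_{L^2(S;H^1_\gamma)}\Big).
$$
Let $M=M_{1/\alpha}$. By duality, $\|MLw\|_{L^2(S;H^{-1}_{-\gamma})}\le C\alpha^{-1/2}$. By (2.2), $[L,M]w$ satisfies the same bound, and $\|w-Mw\|_{L^2}\le C\alpha^{-1/2}$.

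Apply the right inverse of Lemma 3.2(i) to $LMw$ and subtract the result from $Mw$. We obtain null solutions $w_0(s)$ with
$$
\|w-w_0\|_{L^2(S;L^2_{-\gamma})}\le C\alpha^{-1/2}.
$$
Now integrate $w-w_0$ against $\chi\psi(t)$ on the $j$-th sector, for $R<r<R+1$. The function $w$ yields $f_j(s,r/\alpha)$. By (4.11), this differs from $f_j(s,\ell)$ by $O(\alpha^{-1/2})$ in $L^2(S)$. Since $e^{\gamma R}\le\alpha^{1/4}$, we obtain
$$
\|\xi+\xi'r-f(\cdot,\ell)\|_{L^2(S\times(R,R+1))}\le C\alpha^{-1/4}+C\alpha^{-1}\big(\|\xi\|+\|\xi'\|\big).
$$
The norm of an affine function on $(R,R+1)$ controls its coefficients with a loss of $CR$. As $\|f(\cdot,\ell)\|\le C$, this proves (4.12). ∎

The next estimate takes the place of the non-resonance condition.

**Proposition 4.4.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $\alpha$ and all $u\in H^1(\mathbb R^n)$,*
$$
\int\rho\,e(u)\le\varepsilon\|u\|^2_{\mathcal V}+C_\varepsilon\big(\|u\|^2+\|A_\alpha u\|_*^2\big).
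$$

*Proof.* By (3.3), (4.11) and (4.12),
$$
\alpha\int e^{-c\alpha\varrho}|u|^2\le C\|u\|\,\mathcal N(u)+C\alpha^{-2/5}\mathcal N(u)^2 .
$$
Insert this into (4.4) with $k=1$, and use $\|\rho u\|_{\mathcal V}\le C\|u\|_{\mathcal V}$. ∎

### 4.3. The curvature term

**Lemma 4.5.** *For $\xi\in\mathcal R_s$ one has $l^1_s(w_\xi,\overline{w_\xi})=\beta_s(\xi)$.*

*Proof.* We may assume that $w=w_\xi$ is real. Put $u=\alpha^{1/2}w(\alpha y)$, independent of the edge variable. Integrate (4.1) over the disc $\{\varrho<R_1/\alpha\}$ in the fiber over $s$. We compare the coefficients of $\alpha^0$ and then let $R_1\to\infty$.

The left side gives $l^1_s(w,w)$. The divergence term contributes $O(e^{-cR_1})$. Indeed, the component of $b$ along $S$ is $O(\varrho)$, while $b\cdot\nabla\varrho$ is $O(t)$ on the sectors and bounded elsewhere.

For the other terms use the variable $z=\Xi_1(s,y)\in N_sS$. Let $Y(z)$ be the component in $N_sS$ of the quadratic term of $\Xi$. On the $j$-th sector, $Y=k_j(-rt,r^2/2)$. Let $m(z)$ be the term of degree one of $\mathfrak j^{-1}$.

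To first order, the volume density is $1+\operatorname{div}Y-\mathbf H\cdot z$ and the area density is $1-\mathbf H\cdot z$. The dual metric in $z$ is $1-\nabla Y-(\nabla Y)^\top$. So the coefficient in question is
$$
\int_{\varrho<R_1}\Theta:\nabla Y+\int_{\varrho<R_1}w\,\mathbf H\cdot\nabla w+\mathfrak n\big(w,(2m-\mathbf H\cdot z)w\big).
$$
Here $\mathfrak n$ is the usual form of $L_s$ restricted to $\{\varrho<R_1\}$, and
$$
\Theta=\big(|\nabla w|^2+\tfrac14w^2\big)I-2\nabla w\otimes\nabla w .
$$
The third term tends to zero by Green's formula. The second tends to $\frac12\sum h_j\xi_j^2$.

The tensor $\Theta$ is divergence free off $\Gamma_s$. Its flux against $Y$ through $\{\varrho=R_1\}$ tends to zero, because $w$ is asymptotically even in $t$ and $rt$ is odd. On the $j$-th ray we have $\partial_tw|_{0+}-\partial_tw|_{0-}=-w$, so this ray contributes
$$
\int\frac{k_jr^2}2\big((\partial_tw|_{0+})^2-(\partial_tw|_{0-})^2\big)dr=-\frac{k_j}2\int r^2w\,\big(\partial_tw|_{0+}+\partial_tw|_{0-}\big)dr .
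$$
The sum of these terms is (1.1). ∎

## 5. Schrödinger operator with a strong δ-interaction supported on a hypersurface with edges

### 5.1. Identification of the limit

**Proposition 5.1.** *Let $\alpha\to\infty$ along a sequence, and let $\mathcal N(u_\alpha)$ be bounded. Along a subsequence, $J^*u_\alpha$ converges weakly in $L^2(F)$ to some $f\in D(\mathfrak t)$. Moreover, for every $g\in D(\mathfrak t)$ there are $v_\alpha\in H^1(\mathbb R^n)$ such that*
$$
\limsup\|v_\alpha\|_{\mathcal V}\le C\|g\|_{H^1},\qquad\|v_\alpha-Jg\|\to0,\qquad a(u_\alpha,v_\alpha)\to\mathfrak t(f,g).
$$

*Proof. Step 1: compactness.* Identify $F_\ell$ with $F$ by diffeomorphisms that converge smoothly to the identity. By (4.11), a subsequence of $J^*u_\alpha$ converges weakly in $H^1$ to some $f$. The traces at $r=\ell$ converge in $L^2(S)$.

By (3.3) and (4.12), $w_\alpha=\widehat{\zeta u_\alpha}$ converges in $L^2(S;L^2_{-\gamma})$ to null solutions with $\xi=f(s)$ and $\xi'=0$. Hence $f(s)\in\mathcal R_s$ almost everywhere, and the limit is $w_{f(s)}$. The functions $\mathcal Dw_\alpha$ and $1_Ow_\alpha$ are bounded in $L^2\big((1+\varrho)\,ds\,dy\big)$, so they converge weakly there.

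*Step 2: test functions.* Let $g_0\in H^{1/2}(S)$ be the trace of $g$, and write
$$
\omega(s)=w_{g_0(s)}=\sum_jg_{0,j}(s)\psi_j+\omega^\flat(s).
$$
For almost all $s,s'$ in a coordinate patch,
$$
L_s\big(\omega^\flat(s)-\omega^\flat(s')\big)=-\sum_j\big(g_{0,j}(s)-g_{0,j}(s')\big)L\psi_j-(L_s-L_{s'})\omega^\flat(s').
$$
Lemma 3.2 now gives
$$
\|\omega^\flat(s)-\omega^\flat(s')\|_{H^1_{\gamma_0}}\le C\big(|g_0(s)-g_0(s')|+|s-s'|\,|g_0(s')|\big).
$$
So $\omega^\flat\in H^{1/2}(S;H^1_{\gamma_0})$, with norm at most $C\|g\|_{H^1}$. No regularity of $s\mapsto\mathcal R_s$ is used here.

Let $M=M_\ell$. On $F_\ell\cong F$, define $g_\alpha$ as $g$ plus a bounded $H^1$ extension of $Mg_0-g_0$. For $r\le\ell$ put $g_\alpha=Mg_0$. Since $\ell^{1/2}\|D_sMg_0\|\to0$, we have $g_\alpha\to g$ in $H^1(F)$. Define
$$
v_\alpha=\chi_1(\alpha r)\,Jg_\alpha+\alpha^{1/2}\zeta\,(M\omega^\flat)(s,\alpha y).
$$
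On $\{\varrho<\ell\}$ we have $\hat v_\alpha=M\omega$. On $\{\varrho>\ell\}$ the second summand is negligible.

The functions $\mathcal DM\omega$ and $1_OM\omega$ decay exponentially in $y$, and $\int_{\varrho<\ell}(|D_sv_\alpha|^2+|v_\alpha|^2)\to0$. This gives the first two assertions.

*Step 3: passage to the limit.* By (4.10),
$$
a^>(u_\alpha,v_\alpha)\to\int_F(\nabla f\cdot\nabla g+Wfg).
$$
In $a^<$, the terms of (4.2) containing $D_s$ or $Q$ tend to zero, by Step 2 and $\mathsf G_{sy}=O(\varrho)$. Taylor expansion of the other coefficients gives
$$
a^<(u_\alpha,v_\alpha)=\alpha\int_Sl_s(w_\alpha,M\omega)\,ds+\int_Sl^1_s(w_\alpha,M\omega)\,ds+o(1).
$$
Here the $y$-integrals have been extended to the whole plane, at a negligible cost.

Since $L\omega=0$ and $L_s\psi_j$ is independent of $s$, we have $LM\omega=[L,M]\omega^\flat$. Also $w_\alpha$ is bounded in $L^2(S;H^1_{-\gamma_0})$. By (2.2), the first term is $O(\alpha\ell^{3/2})$, which tends to zero.

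By Step 1, the second term tends to $\int_Sl^1_s(w_{f(s)},w_{g_0(s)})\,ds$. Lemma 4.5 completes the proof. ∎

### 5.2. Averaging over the coupling constant

Choose a compactly supported Lipschitz vector field $X$, smooth off $S$, such that
$$
X=y\cdot\partial_y\quad\text{for }\varrho<r_0/2,\qquad Xt=t\quad\text{for }|t|\le3\theta r .
$$
It is obtained by patching $y\cdot\partial_y$ and $t\partial_t$. Let $\Phi_\tau$ be its flow, and put $U_\tau u=u\circ\Phi_\tau$.

Let $p_\alpha=a-i\langle\cdot,\cdot\rangle$. Denote by $\dot p_\alpha$ and $\ddot p_\alpha$ the first two derivatives at $\tau=0$ of
$$
p_{\alpha e^\tau}(U_\tau u,U_\tau v).
$$

**Lemma 5.2.** *One has*
$$
|\dot p_\alpha(u,v)|+|\ddot p_\alpha(u,v)|\le C\|u\|_{\mathcal V}\|v\|_{\mathcal V},
$$
$$
-\operatorname{Re}\dot p_\alpha(u,\bar u)\ge c\|u\|_{\mathcal V}^2-C\int\rho\,e(u)-C\|u\|^2 .
$$

*Proof.* Change variables by $\Phi_\tau$. Near $S$ this evaluates every coefficient of (4.2) at $(s,e^{-\tau}y)$. In addition, it multiplies $\mathsf G_{ss}$ and $Q$ by $e^{-2\tau}$, and $\mathsf G_{sy}$ and $Q_0$ by $e^{-\tau}$. The large terms acquire no factor.

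The $\tau$-derivatives of a conic-smooth function evaluated at $(s,e^{-\tau}y)$ are $O(\varrho)$. By (4.3), the contribution of a neighborhood of $S$ to $\dot p_\alpha(u,\bar u)$ is therefore
$$
-2\int\mathsf G_{ss}(D_su,D_s\bar u)+O\Big(\int\rho\,e(u)+\|u\|^2\Big).
$$
The corresponding bilinear bounds for both derivatives follow in the same way.

Away from $S$ we have $|t|\circ\Phi_\tau=e^\tau|t|$ near $\Sigma$. So the flow intertwines the operators $\mathcal D$ for the couplings $\alpha e^\tau$ and $\alpha$, except for a term of order $\alpha$ supported in $O$. The large terms of $q$ are also supported in $O$. The derivatives there are thus controlled by $e(u)+|u|^2$, and $\rho\ge c$ in this region. ∎

**Lemma 5.3.** *There is $\eta_0>0$ such that, for large $\alpha$ and $0\le\eta\le\eta_0$, the form $p_\alpha+i\eta\dot p_\alpha$ has an inverse $G_{\alpha,\eta}:H^{-1}\to H^1$. For $\phi\in L^2$ and $u=G_{\alpha,\eta}\phi$,*
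$$
\|u\|^2+\eta\|u\|^2_{\mathcal V}+|\langle u,\phi\rangle|\le C\min\big(\|\phi\|^2,\ \eta^{-1}\|\phi\|_*^2\big).\tag{5.1}
$$

*Proof.* For $\eta=0$ the inverse is $G_\alpha:=(A_\alpha-i)^{-1}$. Let $\eta>0$ and $(p_\alpha+i\eta\dot p_\alpha)(u,\cdot)=\phi\in H^{-1}$. Then
$$
\|A_\alpha u\|_*\le\|\phi\|_*+\|u\|+C\eta\|u\|_{\mathcal V}.
$$
Apply Proposition 4.4 with a small $\varepsilon$, and then choose $\eta_0$ small. Lemma 5.2 gives
$$
-\operatorname{Re}\dot p_\alpha(u,\bar u)\ge c\|u\|^2_{\mathcal V}-C\big(\|u\|^2+\|\phi\|_*^2\big).
$$
The imaginary part of the equation tested with $\bar u$ reads
$$
\|u\|^2-\eta\operatorname{Re}\dot p_\alpha(u,\bar u)=-\operatorname{Im}\langle\phi,\bar u\rangle .
$$
Hence, after decreasing $\eta_0$,
$$
\|u\|^2+\eta\|u\|_{\mathcal V}^2\le C\big(|\langle\phi,\bar u\rangle|+\eta\|\phi\|_*^2\big).
$$
This implies (5.1). It also shows that the operator is injective with closed range. Since the operator equals its own transpose, it is invertible. ∎

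For a family $\phi_\alpha\in L^2$, define $\dot\phi_\alpha$ by
$$
\langle\dot\phi_\alpha,v\rangle=\partial_\tau\langle\phi_{\alpha e^\tau},U_\tau v\rangle\big|_{\tau=0}.
$$
Call the family *admissible* if $U_\tau^\top\phi_{\alpha e^\tau}$ is continuously differentiable in $L^2$ and both $\phi_\alpha$ and $\dot\phi_\alpha$ are bounded in $L^2$.

**Lemma 5.4.** (i) *For admissible families $\phi,\phi'$ and large $\Lambda$,*
$$
\big|\mathbb E_\Lambda\langle(G_{\alpha,\eta}-G_\alpha)\phi_\alpha,\phi'_\alpha\rangle\big|\le C\eta .
$$
(ii) *Let $\phi_\alpha$ be real, with $\dot\phi_\alpha=0$, $\|\phi_\alpha\|\le1$ and $\|\phi_\alpha\|_*^2\le\lambda\le\frac12$ for $|\log(\alpha/\Lambda)|<1$. Then*
$$
\mathbb E_\Lambda\|G_\alpha\phi_\alpha\|^2\le C\lambda\log(1/\lambda).
$$

*Proof.* Let $P(\tau)$ be the operator of the form $p_{\Lambda e^\tau}(U_\tau\cdot,U_\tau\cdot)$, and let $\tilde G=(P+i\eta P')^{-1}$. By the group property, $\tilde G=U_\tau^{-1}G_{\Lambda e^\tau,\eta}(U_\tau^\top)^{-1}$. Differentiating the inverse gives
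$$
\partial_\eta\tilde G=i\partial_\tau\tilde G-\eta\,\tilde GP''\tilde G .
$$
Pair this with $U_\tau^\top\phi$ and $U_\tau^\top\phi'$, and integrate by parts against $\mathfrak w$. With $G=G_{\alpha,\eta}$ we obtain
$$
\begin{aligned}
\frac d{d\eta}\mathbb E_\Lambda\langle G\phi,\phi'\rangle={}&-i\int\mathfrak w'\,\langle G\phi,\phi'\rangle\,d\tau-i\,\mathbb E_\Lambda\big(\langle G\dot\phi,\phi'\rangle+\langle G\phi,\dot\phi'\rangle\big)\\
&-\eta\,\mathbb E_\Lambda\,\ddot p_\alpha(G\phi,G\phi').
\end{aligned}
$$
By Lemma 5.2 and (5.1) the right side is bounded, which proves (i).

In case (ii), with $\phi'=\phi$, the right side is at most $C\min(1,\lambda/\eta)$. Moreover, $|\langle G_{\alpha,\eta_0}\phi,\phi\rangle|\le C\lambda$. Integrate over $\eta\in(0,\eta_0)$ and use $\|G_\alpha\phi\|^2=\operatorname{Im}\langle G_\alpha\phi,\phi\rangle$. ∎

### 5.3. Convergence of resolvents

*Proof of Theorem 1.2.* Put $G_T=(T-i)^{-1}$. Let $h,h'$ be smooth and supported in the interior of $F$. The families $Jh$ and $Jh'$ are admissible, because $Xt=t$ and $t\psi_\alpha'$ is bounded in $L^2(\mathbb R)$.

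Fix $\eta>0$ and let $u_\alpha=G_{\alpha,\eta}Jh$. By (5.1), $\|u_\alpha\|_{\mathcal V}\le C\eta^{-1/2}\|h\|$, and by the equation $\mathcal N(u_\alpha)$ is bounded. Test the equation with the functions $v_\alpha$ of Proposition 5.1. Every weak limit point $f$ of $J^*u_\alpha$ then lies in $D(\mathfrak t)$ and satisfies
$$
\big|\mathfrak t(f,g)-i\langle f,g\rangle-\langle h,g\rangle\big|\le C\eta^{1/2}\|h\|\,\|g\|_{H^1}\qquad\text{for all }g\in D(\mathfrak t).
$$
Hence $\|f-G_Th\|\le C\eta^{1/2}\|h\|$. Together with Lemma 5.4(i), this gives
$$
\limsup_{\Lambda\to\infty}\big|\mathbb E_\Lambda\langle G_\alpha Jh,Jh'\rangle-\langle G_Th,h'\rangle\big|\le C(h,h')\,\eta^{1/2}.
$$
Let $\eta\to0$. By density, $\mathbb E_\Lambda\langle G_\alpha Jh,Jh'\rangle\to\langle G_Th,h'\rangle$ for all $h,h'\in L^2(F)$.

Self-adjointness turns this weak convergence into strong convergence. Indeed,
$$
\|G_\alpha Jh-JG_Th\|^2=\operatorname{Im}\langle G_\alpha Jh,J\bar h\rangle-2\operatorname{Re}\langle G_\alpha Jh,J\overline{G_Th}\rangle+\|JG_Th\|^2 .
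$$
Since $\operatorname{Im}\langle G_Th,\bar h\rangle=\|G_Th\|^2$, it follows that
$$
\mathbb E_\Lambda\|G_\alpha Jh-JG_Th\|^2\to0 .\tag{5.2}
$$
Apply the observation of Section 2.1 to $\sum_k2^{-k}\|G_\alpha Jh_k-JG_Th_k\|^2$, where $(h_k)$ is an orthonormal basis. This proves (1.2).

By conjugation, (1.2) also holds at $-i$. By the Stone–Weierstrass theorem it extends to continuous functions vanishing at infinity. A spectral cutoff for $T$ extends it to bounded continuous functions, and in particular to the unitary groups. ∎

### 5.4. Asymptotics of face-induced eigenvalues

Now let $n=3$, so that $S$ is a union of closed curves.

**Proposition 5.5.** *One has $\displaystyle\lim_{\sigma\to0}\limsup_{\Lambda\to\infty}\mathbb E_\Lambda\|1_{\{\varrho<\sigma\}}G_\alpha\|^2=0$.*

*Proof.* Fix a small $\varepsilon>0$, and let $|\log(\alpha/\Lambda)|<1$. In the scaled variables $(s,y)$ we introduce cells $B$, each with a scale $d$ and a function $\varphi_B$.

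- Cover $S\times\{\varrho<1/\varepsilon\}$ by boxes with sides comparable to $\varepsilon/\Lambda$ in $s$ and to $\varepsilon$ in $y$. Assign to them the scale $d=1/(\varepsilon\Lambda)$. Let $\varphi_B$ be the $L^2$-normalized indicator of $B$.
- For each $d=2^k/(\varepsilon\Lambda)\le3\sigma$, $k\ge0$, cut the part $S\times\{\Lambda d<r<2\Lambda d\}$ of each face into rectangles. Their sides are comparable to $\varepsilon d$ in $s$ and to $\varepsilon\Lambda d$ in $r$. Let $\varphi_B$ be the normalized indicator multiplied by $\chi\psi(t)$.

There are at most $C_\varepsilon/d$ cells of scale $d$. Define $\phi_B=\phi_{B,\alpha}$ by
$$
\langle\phi_B,u\rangle=\Lambda^{-1}\int u(s,y/\alpha)\,\varphi_B(s,y)\,ds\,dy .
$$
Then $\phi_B$ is real, $\|\phi_B\|\le C$ and $\dot\phi_B=0$.

Differentiating $f=\int\chi\psi_\alpha u\,dt$ gives $\int_Fr^2|\nabla f|^2\le C(\int\rho^2e(u)+\|u\|^2)$. Apply Poincaré's inequality to $\hat u$ on the boxes and to $f$ on the rectangles, and use (4.5) with $R_0=1/\varepsilon$. This yields
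$$
\int_{\varrho<\sigma}|u|^2\le C\sum_B|\langle\phi_B,u\rangle|^2+C\varepsilon^2\Big(\int\rho^2e(u)+\|u\|^2\Big).
$$
By (4.8), therefore,
$$
\|1_{\{\varrho<\sigma\}}G_\alpha\|^2\le C\sum_B\|G_\alpha\phi_B\|^2+C\varepsilon^2 .\tag{5.3}
$$

We next estimate $\|\phi_B\|_*$ for a cell of scale $d$. Put $\mathfrak m(s)=\int_{\varrho<Cd}|u|^2dy$. By (4.3), $\int_S\mathfrak m\le Cd^{1/2}\|u\|_{\mathcal V}^2$. As $S$ is one-dimensional,
$$
\sup\mathfrak m\le C\int_S(\mathfrak m+|\mathfrak m'|)\le Cd^{1/4}\|u\|^2_{\mathcal V}.
$$
The cell has length at most $d$ in $s$, so $|\langle\phi_B,u\rangle|^2\le Cd\sup\mathfrak m$. Thus $\|\phi_B\|_*^2\le Cd^{5/4}$.

Lemma 5.4(ii) now gives
$$
\sum_B\mathbb E_\Lambda\|G_\alpha\phi_B\|^2\le C_\varepsilon\sum_{d\le3\sigma}d^{1/4}\log(1/d)\le C_\varepsilon\sigma^{1/5},
$$
where the middle sum is over the dyadic scales. Insert this into (5.3), and let first $\sigma$ and then $\varepsilon$ tend to zero. ∎

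*Proof of Theorem 1.3.* Fix $\sigma>0$. By (4.5) and (4.8),
$$
\|1_{\{\varrho>\sigma\}}G_\alpha-J1_{F_\sigma}J^*G_\alpha\|\to0 ,
$$
and $J^*G_\alpha$ is uniformly bounded as a map into $H^1(F_\sigma)$. By Rellich's theorem there is a finite-rank projection $\Pi$ that makes $(1-\Pi)1_{F_\sigma}J^*G_\alpha$ and $(1-\Pi)1_{F_\sigma}G_T$ as small as we wish, uniformly in $\alpha$.

The transpose of (5.2) gives $\mathbb E_\Lambda\|\Pi1_{F_\sigma}(J^*G_\alpha-G_TJ^*)\|^2\to0$. Finally, $\|(1-1_{F_\sigma})G_T\|\to0$ as $\sigma\to0$. Combining these facts with Proposition 5.5, we obtain
$$
\mathbb E_\Lambda\|G_\alpha-JG_TJ^*\|^2\to0 .
$$
This proves norm convergence along a set $\mathcal A$ of density one.

Since $J^*J\to1$ strongly and $G_T$ is compact, the non-zero eigenvalues of $JG_TJ^*$ converge to those of $G_T$, with multiplicities. Hence, along $\mathcal A$, the spectrum of $A_\alpha$ converges with multiplicities to that of $T$ in every bounded interval whose endpoints lie outside $\operatorname{spec}T$. This gives (1.3).

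Suppose now that $\Gamma_{s_0}$ is neither a ray nor a line. Then it contains a non-straight broken line, so $L_{s_0}$ has negative spectrum [EI]. Choose a real compactly supported $\omega$ with $l_s(\omega,\omega)\le-c$ for $s$ near $s_0$.

Consider $\hat u=\varphi(s)\omega(y)$, where $\varphi$ runs through a fixed finite-dimensional space of smooth functions supported near $s_0$. By (4.9), the Rayleigh quotient of $A_\alpha$ on these functions is at most $-c\alpha^2$ for large $\alpha$.

So for each $\lambda\in\mathbb R$ the number of eigenvalues of $A_\alpha$ below $\lambda$ tends to infinity. This number is finite for each large $\alpha$, and the min-max values depend continuously on $\alpha$. Hence eigenvalues cross $\lambda$ at arbitrarily large values of $\alpha$. ∎

### 5.5. Curvilinear polytopes

*Proof of Theorem 1.5.* Let $S'$ be the union of the faces of dimension at most $n-3$, and let $S$ be the rest of the edge set. Each facet is a diffeomorphic image of a convex polytope, so $D(T)=H^2\cap H_0^1$ [Gd, Thm. 3.2.1.2].

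*Step 1: a core.* Pull a facet back to a flat one. Cover its part of $S'$ by balls of radius $2\sigma$ centered on $S'$, with bounded overlap. In each ball, a function $f\in D(T)$ vanishes on two non-parallel sides, and no non-zero affine function does so. Poincaré's inequality gives
$$
\sigma^{-2}\|f\|+\sigma^{-1}\|\nabla f\|\le C\|\nabla^2f\|
$$
on the intersection of the ball with the facet.

Cutting $f$ off at distance $\sigma$ from $S'$ therefore converges in $H^2$ as $\sigma\to0$. By odd reflection and mollification, the smooth functions that vanish on $\partial F$ and near $S'$ form a core for $T$.

*Step 2: an approximate solution.* Fix $f$ in this core. The constructions of Section 4.1 are local, so we can carry them out near $\operatorname{supp}f$.

Let $\xi_j'(s)=\partial_rf_j(s,0)$. Since (3.4) is invertible, there is a unique solution $w(s)$ of the form (3.3) with these $\xi'$. Its components $\xi$ and $w^\flat$ are smooth and compactly supported in $s$. Put
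$$
g=f+\alpha^{-1}\zeta\xi,\qquad v=\chi_1(\alpha r)Jg+\alpha^{-1/2}\zeta\,w^\flat(s,\alpha y).
$$
Then $\|v-Jf\|\to0$. It suffices to prove that
$$
a(u,v)=\langle u,JTf\rangle+o(1)\quad\text{uniformly for }\|u\|+\|A_\alpha u\|\le1.\tag{5.4}
$$
Indeed, taking $u=G_\alpha\phi$ with $\|\phi\|\le1$ then shows that $\|v-G_\alpha J(T-i)f\|\to0$.

*Step 3: proof of (5.4).* Apply (4.4) with $k=2$ to $u$ times a fixed cutoff that vanishes near $S'$. By the IMS formula, $\int\rho^2e(u)\le C$ near $\operatorname{supp}v$. Hence $\int e(u)\le C\alpha^2$ there. The profile $f^u=J^*u$ satisfies $\|f^u(\cdot,\ell)\|\le C\ell^{-1/2}$ on the corresponding part of the edge.

The error in (4.10) is now $O(1/R)$. At $r=\ell$ we have $\partial_rg=\xi'+O(\ell)$. Green's formula on $F_\ell$ gives
$$
a^>(u,v)=\langle f^u,Tf\rangle-\int_Sf^u(s,\ell)\cdot\xi'(s)\,ds+o(1).
$$
On $\{\varrho<\ell\}$ we have $\hat v=\alpha^{-1}w+\sum_jO(r^2/\alpha^2)\psi_j$. In this region $e(v)^{1/2}$ has $L^2$ norm $O(\ell^{1/2})$. The function $D_sv$ has norm $O(\ell^{3/2})$, and so does the square root of the energy density of the quadratic remainder.

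By (4.2), $a^<(u,v)$ therefore equals the part of $\int_Sl_s(\hat u,w)\,ds$ over $\{\varrho<R\}$, up to an error $O(\ell^{1/2}+\alpha\ell^{3/2})$. Since $L_sw=0$, Green's formula turns this part into
$$
\int_Sf^u(s,\ell)\cdot\xi'(s)\,ds
$$
plus a negligible error. The two boundary terms cancel, and (5.4) follows. ∎
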